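\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Expansions for integrated random walks]{Complete asymptotic expansions for the persistence of integrated random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

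\begin{abstract}
Let $\tau$ be the first time at which an integrated random walk is not positive. We assume that the increments are centred, have moments of all orders, and either are arithmetic or have a bounded density. We prove that $\pr(\tau>n)$ has a complete asymptotic expansion in the powers $n^{-1/4-j/2}$ and $n^{-5/2-j}$. No logarithms occur, and the coefficients are discrete polyharmonic functions of the starting point. The first relative correction to Sinai's $n^{-1/4}$ law is an explicit universal multiple of the skewness. We also obtain an Edgeworth expansion of every order for the killed process.
\end{abstract}
\maketitle

\section{Introduction.}
Let $X,X_1,X_2,\ldots$ be independent and identically distributed, with $\e X=0$ and $\e X^2=1$. For a starting point $z=(x,v)$ put
$$
S_n=v+X_1+\dots+X_n,\qquad A_n=x+S_1+\dots+S_n .
$$
The integrated walk $A_n$ is not Markovian, but the pair $Z_n=(A_n,S_n)$ is a Markov chain. We study its exit time from a half-plane,
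$$
\tau:=\inf\{n\ge1:A_n\le0\}.
$$
Sinai \cite{Sinai} showed that $\pr_0(\tau>n)$ is of order $n^{-1/4}$ for the simple random walk. Dembo, Ding and Gao \cite{DDG} extended this to all walks with finite variance, and Vysotsky \cite{Vys} found exact asymptotics for special classes of walks. Denisov and Wachtel \cite[Theorem 1]{DW} proved that, if $\e|X|^{2+\delta}<\infty$ for some $\delta>0$, then
\begin{equation}\label{eq:DW}
n^{1/4}\pr_z(\tau>n)\to V(z).
\end{equation}
The function $V$ is positive at the origin and in the positive quadrant, and it is harmonic for the operator
$$
Pf(z)=\e_z[f(Z_1);\tau>1].
$$
To our knowledge, no term beyond \eqref{eq:DW} has been available. The purpose of this paper is to obtain an expansion to all orders.

For the exit time of the walk $S_n$ itself this was done by Denisov, Tarasov and Wachtel \cite{DTW}; see also \cite{DTW2,Tar}. Their expansion is in the powers $n^{-1/2-j}$ and has polyharmonic coefficients. They point to multidimensional problems as the next goal. Their proof starts from the Wiener--Hopf factorisation, which expresses the relevant generating functions through unconditioned probabilities. No such formula is known for a general integrated walk. In two dimensions, expansions have been derived for exactly solvable walks with small steps in the quadrant \cite{CFR,Ness,ENR}, and there logarithmic terms can appear \cite{ENR}.

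Throughout the paper we assume that \emph{all moments of $X$ are finite} and that one of the following conditions holds:
\begin{itemize}
\item[(L)] $X$ takes values in $h\Z$ for some $h>0$;
\item[(D)] $X$ has a bounded density.
\end{itemize}
The state space $\cX$ is $(h\Z)^2$ in case (L) and $\R^2$ in case (D). In case (L) let $dh$ be the maximal span of $X$. We put $q=2d$ if $d>1$, and $q=1$ in all other cases. The natural dilation and norm are
$$
\delta_R(x,v)=(R^3x,Rv),\qquad |z|=\max\{|x|^{1/3},|v|\},\qquad \br z=1+|z|.
$$

\begin{theorem}\label{thm:tau}
Fix a residue of $n$ modulo $q$. There exist functions $V_j$ and $W_j$, $j\ge0$, of polynomial growth on $\cX$ with the following property. For every integer $N\ge1$ there is $k$ such that, uniformly in $z\in\cX$,
\begin{equation}\label{eq:main}
\pr_z(\tau>n)=\sum_{j=0}^{2N}\frac{V_j(z)}{n^{1/4+j/2}}+\sum_{j=0}^{N}\frac{W_j(z)}{n^{5/2+j}}+O\left(\frac{\br z^k}{n^N}\right).
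\end{equation}
The first two terms do not depend on the residue: for fixed $z$,
\begin{equation}\label{eq:first}
\pr_z(\tau>n)=\frac{V(z)}{n^{1/4}}\left(1+\frac{\sqrt2\,\Gamma(3/4)}{16\,\Gamma(1/4)}\,\frac{\e X^3}{\sqrt n}\right)+O(n^{-5/4}).
\end{equation}
\end{theorem}

The correction of relative order $n^{-1/2}$ has no counterpart in \cite{DTW}, and neither does the splitting into two series. The first series comes from endpoints $Z_n$ on the natural scale $|Z_n|\asymp\sqrt n$, and the second from endpoints near the origin. We do not determine for which walks the second series vanishes, nor how many moments a given number of terms requires.

The absence of logarithms is not to be expected a priori. The limiting process is the Kolmogorov diffusion, with generator
$$
L=v\partial_x+\tfrac12\partial_v^2 .
$$
With absorption, the equation $Lu=0$ has homogeneous solutions of all degrees $-5/2-3l$, $l\ge0$. The corrections coming from the discreteness of the walk lower the degree by integers. There are therefore infinitely many resonances, and each could create a logarithm. We show that none does: the transition operator of the walk is formally equivalent to $L$ by means of differential operators with polynomial coefficients (Proposition~\ref{prop:inter}).

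Theorem~\ref{thm:tau} is deduced from an approximation of the whole distribution of the killed chain, which also gives local results. Let $b_n(z,w)=\pr_z(Z_n=w,\tau>n)$ in case (L), and let $b_n(z,\cdot)$ be the corresponding density in case (D). The sign $\simeq$ denotes an asymptotic expansion to all orders.

\begin{theorem}\label{thm:local}
Fix $z\in\cX$. Below, $w\in\cX$ has a positive first coordinate, and in case (L) it is congruent to $Z_n$ modulo $dh$.
\begin{itemize}
\item[(i)] There are smooth functions $f_j$ on the open half-plane such that, for all $J$ and $\varepsilon>0$, uniformly in $|w|\ge\varepsilon\sqrt n$,
$$
b_n(z,w)=\sum_{j<J}n^{-9/4-j/2}f_j(\delta_{1/\sqrt n}w)+O(n^{-9/4-J/2}).
$$
\item[(ii)] For fixed $w$ one has $b_n(z,w)\simeq\sum_{j\ge0}U_j(z,w)n^{-5/2-j}$.
\item[(iii)] Assume (L) with $d=1$. For $y\in h\Z$ and a two-sided arithmetic progression $\Pi\subset h\Z$,
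$$
\pr_z(S_n=y,A_n\in\Pi,\tau>n)\simeq\sum_{j\ge0}B_jn^{-3/4-j/2}+\sum_{j\ge0}B_j'n^{-5/2-j}.
$$
The $B_j$ depend on $\Pi$ only through its step, $B_0$ does not depend on $y$, and
$$
B_1=\frac{\sqrt2\,\Gamma(1/4)}{4\,\Gamma(3/4)}\Bigl(y+\frac{\e X^3}6\Bigr)B_0 .
$$
\end{itemize}
\end{theorem}

The leading orders in (i) and (ii) were given in \cite{DW} for aperiodic lattice walks. Part (iii) has a combinatorial consequence. Let $\mathcal G_n$ be the number of degree sequences of simple graphs on $n$ vertices. Balister, Donderwinkel, Groenland, Johnston and Scott \cite{BDGJS} proved that $\mathcal G_n\sim c\,4^nn^{-3/4}$ with $c>0$.

\begin{corollary}\label{cor:graphic}
There are numbers $g_j$ and $g_j'$ such that
$$
\mathcal G_n\simeq\frac{c\,4^n}{n^{3/4}}\Bigl(1-\frac{\Gamma(1/4)}{4\,\Gamma(3/4)\sqrt n}+\sum_{j\ge2}\frac{g_j}{n^{j/2}}+\sum_{j\ge0}\frac{g'_j}{n^{7/4+j}}\Bigr).
$$
\end{corollary}

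Finally, the coefficients in \eqref{eq:main} have the structure found for other models in \cite{CFR,DTW}.

\begin{theorem}\label{thm:poly}
For every $j\ge0$,
$$
(P^q-I)^{\lfloor j/2\rfloor+1}V_j=0,\qquad (P^q-I)^{j+1}W_j=0 .
$$
The order $\lfloor j/2\rfloor+1$ is exact if $j$ is even or $\e X^3\ne0$.
\end{theorem}

\textbf{Organisation of the paper.} Section~\ref{sec:free} introduces the time-reversed chain and states two estimates, whose proofs are postponed to Section~\ref{sec:proofs}. Section~\ref{sec:kolm} treats the limiting equation. In Section~\ref{sec:class} we introduce a class of generating functions and use it to solve the discrete equation far from the origin. In Section~\ref{sec:green} we remove the remaining error near the origin and pass from generating functions to their coefficients. Theorems~\ref{thm:tau}, \ref{thm:local} and \ref{thm:poly} are proved in Sections~\ref{sec:tau}, \ref{sec:local} and \ref{sec:poly}.

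\section{Time reversal and two estimates}\label{sec:free}
A quantity depending on a large parameter is called \emph{negligible} if it decays faster than every power of this parameter. We often use the following consequence of the Doob and Rosenthal inequalities:
\begin{equation}\label{eq:max}
\pr\Bigl(\max_{k\le n}|S_k-v|>u\Bigr)\le C_r(\sqrt n/u)^r,\qquad r\ge2 .
\end{equation}

Let $\widetilde Z_n=(\widetilde A_n,S_n)$ be the chain with transitions $(x,v)\mapsto(x+v,v+X)$. In case (L), the cosets of $(dh\Z)^2$ in $\cX$ will be called \emph{classes}. Since $X$ is constant modulo $dh$, the chain $\widetilde Z$ permutes the classes, and the $q$th power of this permutation is the identity. We fix one cycle, and denote its length by $p$ and the union of its classes by $E$. The image of $E$ under $v\mapsto-v$ is a cycle of length $p$ for $Z$. Integrals over $E$ are sums in which each point has mass $(dh)^2/p$. In case (D) the only class is $E=\R^2$, with Lebesgue measure, and $p=1$.

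Functions on $E_+=E\cap\{x>0\}$ are always extended by zero. Put
$$
Qf(x,v)=\e f(x+v,v+X),\qquad (x,v)\in E_+ .
$$
This operator is a contraction for the norm $\|f\|=\|f\|_1+\sup|f|$, and $\sup|Q^2f|\le C\|f\|_1$. With $\check f(x,v)=f(x,-v)$, a change of variables gives
\begin{equation}\label{eq:dual}
\int_{E_+}(Qf)\,\check\phi=\int_{E_+}f\,(P\phi)\check{}\ .
\end{equation}
Hence, for the appropriate cycle,
\begin{equation}\label{eq:bn}
\check b_n(z,\cdot)=Q^{n-4}\check b_4(z,\cdot),\qquad n\ge4 .
\end{equation}
In case (D) this fixes the version of the density.

Let $\cS$ be the Fr\'echet space of measurable functions on $E_+$ for which all norms $\sup_w\br w^k|f(w)|$ are finite. We have
\begin{equation}\label{eq:b4}
\sup_w\br w^kb_4(z,w)\le C_k\br z^k .
\end{equation}
Indeed, if $|w|\ge C\br z$, then $Z_4=w$ forces $|X_i|\ge c|w|$ for some $i\le4$. In case (D) we then condition on the pair $(X_1,X_2)$ or $(X_3,X_4)$ containing $X_i$, and the other pair gives $Z_4$ a bounded conditional density.

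The first estimate is a local limit theorem of a known type; compare \cite{CD,DW}.

\begin{proposition}\label{prop:llt}
Let $g_n(z,w)$ be the transition density of $\widetilde Z$ on $E$, and let $\gamma$ be the density of $(\int_0^1B_t\,dt,B_1)$ for a standard Brownian motion $B$. Uniformly in $z\in E$ and in $w$ from the class of $\widetilde Z_n$,
$$
p^{-1}n^2g_n(z,w)-\gamma\bigl(\delta_{1/\sqrt n}(w-(x+nv,v))\bigr)\to0 .
$$
\end{proposition}

The second says that the killed chain evolves smoothly in time.

\begin{proposition}\label{prop:time}
For $f\in\cS$ and every integer $M\ge0$,
$$
\|(I-Q^p)^MQ^nf\|=O(n^{2-M/6}).
$$
\end{proposition}

\section{Some properties of the Kolmogorov equation}\label{sec:kolm}
The variable of our generating functions will be $e^{-\lambda}$, where $\lambda=a^2/2$ and $a$ belongs to the closed sector $\Sigma=\{|\arg a|\le\pi/4\}\cup\{0\}$. Let $\Omega=\R^2\setminus\{x=0,v\ge0\}$.

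\begin{definition}
The class $\cK_\mu$ consists of the smooth functions $F(a,z)$ on $\mathbb C\times\Omega$ that are entire in $a$, vanish for $x\le0$, satisfy $F(a/R,\delta_Rz)=R^\mu F(a,z)$ for $R>0$, and obey, for all $m,i,j,N$,
\begin{equation}\label{eq:K}
|\partial_a^m\partial_x^i\partial_v^jF(a,z)|\le C|z|^{\mu+m-3i-j}(1+|a||z|)^{-N},\qquad a\in\Sigma .
\end{equation}
\end{definition}

The operators $\partial_x,\partial_v,\partial_a$ change the degree $\mu$ by $-3,-1,+1$. Multiplication by $v$ raises it by $1$, and multiplication by $a$ lowers it by $1$.

\subsection{An explicit solution}
For $x>0$ put $r=(6x)^{1/3}$, $y=v/r$, $\alpha=ar$, $\sigma=y^2+\alpha$, and
$$
B=e^{2y^3/3-\alpha y}\Ai(\sigma),\qquad k=e^{2y^3/3-\alpha y}\bigl(y\Ai(\sigma)+\Ai'(\sigma)\bigr).
$$
Define $K=-r^{-5/2}k$ and $D=r^{-1/2}B$, extended by zero to $x\le0$, and write $K_0=K(0,\cdot)$. The absorbed diffusion was studied in \cite{McK,GJW}, and solutions given by integrals of Airy functions go back to \cite{MW,Burk}. We verify directly the properties that we need.

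\begin{lemma}\label{lem:K}
One has $K\in\cK_{-5/2}$, $D\in\cK_{-1/2}$ and
$$
LK=\tfrac{a^2}2K,\qquad \partial_aK=-aD,\qquad D(a,(0+,v))=\frac{e^{-2av}}{2\sqrt{\pi v}}\quad(v>0).
$$
\end{lemma}

\begin{proof}
The Airy equation gives
\begin{equation}\label{eq:kB}
k_\alpha=\alpha B,\qquad k_y=(4y^2-\alpha)k+(2\alpha y+1)B,\qquad B_y=2yk-\alpha B .
\end{equation}
The first relation is $\partial_aK=-aD$. Together the three imply
$$
k_{yy}-4y^2k_y+4\alpha yk_\alpha=(10y+\alpha^2)k,
$$
which is $LK=\frac{a^2}2K$ in the new variables.

Homogeneity is clear, so it suffices to prove \eqref{eq:K} for $|z|=1$, that is, on the three sides $x=1$, $v=-1$ and $v=1$. For $a\in\Sigma$ we have $\sigma\in\Sigma$. The asymptotic expansion of the Airy function \cite[Chapter 11]{Olver} gives, with $t=\sigma^{-3/2}$,
$$
\Ai(\sigma)=\frac{\sigma^{-1/4}}{2\sqrt\pi}e^{-\frac23\sigma^{3/2}}g_0(t),\qquad
\Ai'(\sigma)=-\frac{\sigma^{1/4}}{2\sqrt\pi}e^{-\frac23\sigma^{3/2}}g_1(t).
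$$
Here $g_0$ and $g_1$ are smooth up to $t=0$, because the expansion holds in a larger sector, and $g_0(0)=g_1(0)=1$.

Put $\Psi=\frac23\sigma^{3/2}-\frac23y^3+\alpha y$. If $v\ge0$, then
$$
\Psi=a\int_0^1\bigl(v+\sqrt{v^2+6uax}\bigr)du,\qquad\text{so}\qquad \Re\Psi\ge c\bigl(|a|v+|a|^{3/2}x^{1/2}\bigr).
$$
If $v\le0$, then
$$
\Psi=\frac43|y|^3+\int_0^1\frac{u\alpha^2\,du}{|y|+\sqrt{y^2+u\alpha}} .
$$
The integrand has non-negative real part, and $\Psi=\frac23\alpha^{3/2}$ when $y=0$. By homogeneity and compactness, $\Re\Psi\ge c(|y|^3+|\alpha|^{3/2})$.

Thus $\Re\Psi\ge c|a|^{3/2}$ on the side $x=1$. On the side $v=-1$, Young's inequality gives $\Re\Psi\ge c(r^{-3}+|a|)$. For $|z|=1$, every derivative of $K$ or $D$ is bounded by $|e^{-\Psi}|$ times a polynomial in $|a|$ and $1/r$. This proves \eqref{eq:K} on these two sides, and also smoothness across $\{x=0,v<0\}$.

For $v>0$ put $\omega=\sqrt{v^2+6ax}$, so that $t=6x/\omega^3$. Then
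$$
D=\frac{e^{-\Psi}g_0(t)}{2\sqrt{\pi\omega}},\qquad
K=\frac{e^{-\Psi}}{2\sqrt{\pi\omega}}\left(\frac{a\,g_0(t)}{v+\omega}+\frac{g_1(t)-g_0(t)}{t\,\omega^2}\right).
$$
Since $|\omega|\ge v$ and $|v+\omega|\ge v$, every derivative is bounded on the side $v=1$ by $e^{-c|a|}$ times a polynomial in $|a|$. Letting $x\to0$ gives the boundary value of $D$.
\end{proof}

\subsection{A Liouville theorem}
Liouville theorems for growing solutions are proved by Kim and Weidner \cite{KW}. We need one for solutions that are singular at the origin.

\begin{lemma}\label{lem:liouville}
Let $w$ be continuous on $\Omega$ and vanish for $x\le0$. Suppose that $Lw=0$ in $\{x>0\}$ in the sense of distributions, and that
$$
|w(z)|\le C(|z|^{-\beta_1}+|z|^{-\beta_2}),\qquad 3/2<\beta_1<\beta_2 .
$$
Then $w$ is a finite linear combination of the functions $\partial_x^lK_0$, $l\ge0$.
\end{lemma}

\begin{proof}
The operator $L$ is of first order in $x$, and $w$ is continuous across $\{x=0,v<0\}$. Hence $Lw=0$ in $\Omega$, and $w$ is smooth there by H\"ormander's theorem \cite{Hor}.

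For $u>0$ let $\nu_u$ be the law of the area under a Brownian motion started at $u$ and stopped at zero. Optional stopping for the solution $e^{-\eta x}\Ai((2\eta)^{1/3}v)$ shows that $\nu_u$ has Laplace transform $\Ai((2\eta)^{1/3}u)/\Ai(0)$. Optional stopping for $w$ gives
\begin{equation}\label{eq:up}
w(x,u)=\int w(x+t,0)\,\nu_u(dt),\qquad x,u>0 .
\end{equation}

For $\Re\eta>0$ and $u>0$, the function $\int e^{-\eta x}w(x,-u)dx$ solves $\phi''=2\eta u\phi$ and is bounded as $u\to\infty$. It therefore equals
$$
F(\eta)\Ai((2\eta)^{1/3}u)/\Ai(0)
$$
with $F$ holomorphic. The choice $u=\min\{1,|\eta|^{-1/3}\}$ gives $|F(\eta)|\le C(1+|\eta|)^{\beta_2/3}/\Re\eta$. So $F$ is the Laplace transform of a distribution $f$ supported in $[0,\infty)$, and
\begin{equation}\label{eq:down}
w(\cdot,-u)=f*\nu_u .
\end{equation}
Letting $u\to0$ we see that $f=w(\cdot,0)$ on $(0,\infty)$. As $\beta_1>3/2$, it follows that $f$ is the sum of a compactly supported distribution and an $L^2$ function. Thus $(1+|\xi|)^{-N}\hat f(\xi)\in L^2$ for some $N$.

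Since $w$ is smooth, $u^{-1}\bigl(w(\cdot,u)+w(\cdot,-u)-2w(\cdot,0)\bigr)\to0$ locally uniformly on $(0,\infty)$ as $u\to0$. We compute the same limit from \eqref{eq:up} and \eqref{eq:down} by the Fourier transform. It is a non-zero multiple of the distribution $g$ with $\hat g=|\xi|^{1/3}\hat f$. Hence $g$ is supported in $(-\infty,0]$. Now
$$
(i\xi)^{7/6}\hat f(\xi)=-(-i\xi)^{5/6}\hat g(\xi).
$$
By the Paley--Wiener theorem, the two sides are transforms of distributions supported in $[0,\infty)$ and in $(-\infty,0]$ respectively. So they are equal to a polynomial. Its constant term vanishes because $\hat f\in L^2_{\rm loc}$. Therefore $f$ is a finite combination of derivatives of $x_+^{-5/6}$.

In particular, if $w(\cdot,0)$ vanishes on $(0,\infty)$, then $f=0$, and $w=0$ by \eqref{eq:up} and \eqref{eq:down}. Since $K_0(x,0)=-\Ai'(0)(6x)^{-5/6}$, the general case reduces to this one by subtracting a combination of the $\partial_x^lK_0$.
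\end{proof}

\section{A class of generating functions}\label{sec:class}
\subsection{Definitions}
\begin{definition}
The class $\cC_\mu$ consists of the measurable functions $U(a,z)$, defined for $a\in\Sigma$, $|a|\le1$ and $z\in E_+$, that are holomorphic in $a$, smooth in $a$ up to the boundary, and satisfy, for all $m$ and $N$,
\begin{equation}\label{eq:C}
|\partial_a^mU(a,z)|\le C\br z^{\mu+m}(1+|a|\br z)^{-N}.
\end{equation}
Put $\cC_{-\infty}=\bigcap_\mu\cC_\mu$. Given $F_j\in\cK_{-5/2-j}$, $j\ge0$, we write $U\sim\sum F_j$ if
$$
U-\one_{\{|z|\ge1\}}\sum_{j<J}F_j\in\cC_{-5/2-J}\qquad\text{for every }J .
$$
We call such a function $U$ \emph{admissible} if $\partial_aU$ and all $\partial_aF_j$ vanish at $a=0$.
\end{definition}

The elements of $\cC_{-\infty}$ are smooth functions of $a$ with values in $\cS$. Multiplication by an entire function of $a$ preserves $\cC_\mu$, and $a\,\cC_\mu\subset\cC_{\mu-1}$.

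Every series $\sum F_j$ has an asymptotic sum, namely
\begin{equation}\label{eq:borel}
U=\sum_j\one_{\{|z|\ge R_j\}}F_j .
\end{equation}
Here $R_j\uparrow\infty$ so fast that the $j$th term satisfies \eqref{eq:C} with $\mu=-3/2-j$ and $C=2^{-j}$ for all $m,N\le j$.

Write $\zeta=\partial_v$ and $\eta=\partial_x$. Let $\kappa(\zeta)=\zeta^2/2+\kappa_3\zeta^3/6+\cdots$ be the formal cumulant series of $X$, so that $\kappa_3=\e X^3$. Put
$$
Q_0=e^{v\eta}e^{\kappa(\zeta)}=\sum_{i,j\ge0}\frac{v^i\,\e X^j}{i!\,j!}\,\partial_x^i\partial_v^j .
$$
The term with indices $i,j$ lowers the degree by $2i+j$, so $Q_0$ acts on formal series $\sum F_j$.

\begin{lemma}\label{lem:taylor}
If $U\sim\sum F_j$, then $QU\sim Q_0\sum F_j$.
\end{lemma}

\begin{proof}
It suffices to consider $|z|\ge2$. The event $\{|X|>|z|/4\}$ contributes an element of $\cC_{-\infty}$. On its complement, the segment from $z$ to $z+(v,X)$ lies in $\{|z|/2\le|\cdot|\le2|z|\}$. This already gives $Q\cC_\mu\subset\cC_\mu$.

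The segment also lies in $\Omega$. Indeed, it stays in $\{x>0\}$ if $x=|z|^3$ or $v=|z|$, and it stays in $\{v<0\}$ if $v=-|z|$. We may thus apply Taylor's formula to any $F\in\cK_\mu$. By \eqref{eq:K}, the remainder of order $J$ belongs to $\cC_{\mu-J}$, and so do the terms with $2i+j\ge J$.
\end{proof}

So the boundary creates no correction terms away from the origin. The reason is that $F$ vanishes to infinite order on the part of the boundary through which the chain exits.

\subsection{Formal equivalence of the walk and the diffusion}
Give the weights $-1,1,3,2$ to $v$, $\zeta$, $\eta$ and a commuting indeterminate $\Lambda$. We work in the algebra of formal sums $\sum_{k\ge k_0}T_k$, where $T_k$ is a polynomial of weight $k$ in these symbols and $\zeta v=v\zeta+1$.

\begin{proposition}\label{prop:inter}
There are a formal series $\lambda(\Lambda)=\Lambda+O(\Lambda^2)$ and elements $T=1+T_1+T_2+\cdots$ and $\widehat T$ of this algebra such that
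\begin{equation}\label{eq:inter}
(Q_0-e^{\lambda(\Lambda)})\,T=\widehat T\,(L-\Lambda).
\end{equation}
Moreover, $T_1=-\frac{\kappa_3}{12}(\zeta^2+2\Lambda)v$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $\mathcal L=v\eta+\kappa(\zeta)$. We have $g(\zeta)e^{sv\eta}=e^{sv\eta}g(\zeta+s\eta)$ for every series $g$. Differentiation in $s$ then shows that
$$
e^{s\mathcal L}=e^{sv\eta}\exp\int_0^s\kappa(\zeta+t\eta)\,dt .
$$
Hence $Q_0e^\psi=e^\psi e^{\mathcal L}$, provided that the power series $\psi(\zeta,\eta)$ solves
$$
\psi(\zeta+\eta,\eta)-\psi(\zeta,\eta)=\kappa(\zeta)-\int_0^1\kappa(\zeta+t\eta)\,dt .
$$
Both sides are divisible by $\eta$, and after division the left side is $\partial_\zeta\psi+O(\eta)$. So the equation can be solved recursively in powers of $\eta$. With $\psi(0,\eta)=0$, all terms of $\psi$ have weight at least $2$.

\emph{Step 2.} We find $\lambda(\Lambda)$ and $\Theta(\zeta,\Lambda)=\zeta+\sum_{k\ge2}\Theta_k$, with $\Theta_k$ of weight $k$, such that
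\begin{equation}\label{eq:CFU}
(\kappa(\Theta)-\lambda)\,\Theta'=\zeta^2/2-\Lambda .
\end{equation}
The prime denotes $\partial_\zeta$. This is a formal version of the cubic substitution of Chester, Friedman and Ursell \cite{CFU}. Let $\lambda_{k+1}$ be the part of $\lambda$ of weight $k+1$. For $k\ge2$, the part of \eqref{eq:CFU} of weight $k+1$ reads
$$
\bigl((\zeta^2/2-\Lambda)\Theta_k\bigr)'=\lambda_{k+1}+r_{k+1}(\zeta,\Lambda),
$$
where the polynomial $r_{k+1}$ is determined by the earlier terms. Divide $\int_0^\zeta r_{k+1}$ by $\zeta^2/2-\Lambda$ as a polynomial in $\zeta$. We take the quotient as $\Theta_k$, and minus the coefficient of $\zeta$ in the remainder as $\lambda_{k+1}$. For $k=2$ we have $r_3=-\kappa_3\zeta^3/6$, which gives $\Theta_2=-\kappa_3(\zeta^2+2\Lambda)/12$.

\emph{Step 3.} Let $\mathcal T=\sum_{k\ge0}v^k(\Theta-\zeta)^k/k!$, whose $k$th term has weight at least $k$. It acts on exponentials by $\mathcal Te^{tv}=e^{\Theta(t)v}$. Differentiating this identity in $v$ and in $t$ we get
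$$
\zeta\,\mathcal T=\mathcal T\,\Theta,\qquad v\,\mathcal T\,\Theta'=\mathcal T\,v .
$$
Together with \eqref{eq:CFU} these give $(\mathcal L-\lambda)\mathcal T\Theta'=\mathcal T(L-\Lambda)$. Since $e^{\mathcal L}-e^\lambda$ is a left multiple of $\mathcal L-\lambda$, Step 1 shows that $T=e^\psi\mathcal T\Theta'$ satisfies \eqref{eq:inter}. Finally, $T_1=v\Theta_2+\Theta_2'=\Theta_2v$.
\end{proof}

Define the formal series $\tilde a=a+O(a^3)$ by $\lambda(\tilde a^2/2)=a^2/2$, substitute $\Lambda=\tilde a^2/2$, and put
$$
\mathbf F=T\sum_{m\ge0}\frac{(\tilde a-a)^m}{m!}\,\partial_a^mK .
$$
The sum is the Taylor series of $K(\tilde a,\cdot)$, so it is annihilated by $L-\Lambda$. Its $m$th term has degree at most $-5/2-2m$. Thus $\mathbf F=K+T_1K+\cdots$ is a formal series with terms in $\cK_{-5/2-j}$, where from now on $T_1$ is taken with $2\Lambda=a^2$. By \eqref{eq:inter}, $Q_0\mathbf F=e^{a^2/2}\mathbf F$. Since $\partial_aK$ vanishes at $a=0$, the same is true for every term of $\mathbf F$.

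For a formal power series $c(\eta)=\sum_lc_l\eta^l$, let $U^c$ be the asymptotic sum \eqref{eq:borel} of $c(\partial_x)\mathbf F$. It is admissible. As $\partial_x$ commutes with $Q_0$, Lemma~\ref{lem:taylor} gives
\begin{equation}\label{eq:Uc}
(I-e^{-a^2/2}Q)U^c\in\cC_{-\infty}.
\end{equation}
Let $H_l$ be the function $U^c(0,\cdot)$ for $c=\eta^l$, and put $\mu_l=-5/2-3l$. Then $H_l$ is bounded, and
\begin{equation}\label{eq:Hl}
(I-Q)H_l\in\cS,\qquad H_l=\partial_x^lK_0+O(|z|^{\mu_l-1})\quad\text{as }|z|\to\infty .
\end{equation}

\section{Expansions for the Green function and the semigroup}\label{sec:green}
\subsection{The Green function}
We show that the functions $H_l$ describe every Green potential at infinity.

\begin{proposition}\label{prop:green}
For $f\in\cS$ the series $Gf=\sum_{n\ge0}Q^nf$ converges, and there is a formal series $c$ such that $Gf-U^c(0,\cdot)\in\cS$.
\end{proposition}

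The proof combines rescaling, compactness and a Liouville theorem. This scheme is familiar in regularity theory; see \cite{Serra,KW}. We begin with compactness.

\begin{lemma}\label{lem:compact}
Let $R=R_i\to\infty$ and $3/2<\beta_1<\beta_2$. Suppose that functions $w_i$ on $E_+$ satisfy $\sup|w_i|\le R^C$,
$$
|w_i(z)|\le C\bigl((|z|/R)^{-\beta_1}+(|z|/R)^{-\beta_2}\bigr)\qquad\text{for }|z|\ge C,
$$
and $R^2\sup_{|z|\ge\varepsilon R}|(I-Q)w_i|\to0$ for every $\varepsilon>0$. Then there are a subsequence and a function $w$ as in Lemma~\ref{lem:liouville} such that, for every $\rho>1$,
$$
\sup\bigl\{|w_i(z)-w(\delta_{1/R}z)|:\ z\in E_+,\ R/\rho\le|z|\le\rho R\bigr\}\to0 .
$$
\end{lemma}

\begin{proof}
Along a subsequence, the images of the measures $R^{-4}w_i(z)dz$ under $\delta_{1/R}$ converge vaguely on $\R^2\setminus\{0\}$. The limit has a density $w$ that obeys the required bound and vanishes for $x\le0$.

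Fix $\rho$ and take $z\in E_+$ with $R/\rho\le|z|\le\rho R$. Let $t>0$ be small in terms of $\rho$, and let $n\in[tR^2,tR^2+p)$. Let $\nu$ be the first $k$ with $|S_k-v|>R/(4\rho)$. Kolmogorov's inequality gives $\pr(\nu\le n)\le C_\rho t$. The probability of a jump larger than $R/(4\rho)$ by time $n$ is negligible, and we disregard this event.

Up to time $\nu\wedge n$ there are two cases. If $|v|\ge R/\rho$, then $S_k$ keeps its sign and $\widetilde A_k$ is monotone. Otherwise $x\ge(R/\rho)^3$ and $\widetilde A_k\ge x/2$. In both cases the chain stays in $\{R/(2\rho)\le|\cdot|\le2\rho R\}$ and does not return to $E_+$ after leaving it.

Let $\phi$ be continuous, compactly supported in $\R^2\setminus\{0\}$, and equal to $1$ on $\{1/(2\rho)\le|\cdot|\le2\rho\}$. We apply Dynkin's formula at the minimum of $\nu$, $n$ and the exit time from $E_+$. This gives
$$
w_i(z)=\e_z\bigl[w_i(\widetilde Z_n)\phi(\delta_{1/R}\widetilde Z_n)\bigr]+O(t)+o(1),
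$$
uniformly in $z$. We average over the $p$ values of $n$ and use Proposition~\ref{prop:llt}. The result is
$$
\limsup_{i\to\infty}\ \sup_z|w_i(z)-w^t(\delta_{1/R}z)|\le C_\rho t,
$$
where $w^t$ is the image of $\phi w$ under the Gaussian transition kernel of the free Kolmogorov diffusion at time $t$.

Each $w^t$ is continuous, and $|w-w^t|\le C_\rho t$ almost everywhere on the half-annulus. So $w$ has a uniformly continuous version there, and the convergence in the lemma is uniform. For $v<0$ we have $w^t(0,v)\to0$ as $t\to0$, because the diffusion moves into $\{x<0\}$. Hence $w$ is continuous on $\Omega$.

Finally, let $\psi\in C_c^\infty(\{x>0\})$ and $\psi_R=\psi\circ\delta_{1/R}$. By assumption,
$$
R^{-2}\int w_i(z)\bigl(\e\psi_R(x-v+X,v-X)-\psi_R(z)\bigr)dz=R^{-2}\int\psi_R\,(Q-I)w_i\to0 .
$$
The event $\{|X|>\sqrt R\}$ contributes a negligible amount. By Taylor's formula the left side tends to $\int w\,(-v\psi_x+\frac12\psi_{vv})$. Thus $Lw=0$.
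\end{proof}

\begin{lemma}\label{lem:improve}
If $(I-Q)w\in\cS$ and $w=O(\br z^{\mu_l+3/4})$, then $w-cH_l=O(\br z^{\mu_{l+1}+3/4})$ for some number $c$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_l$ and $\mathcal D_k=\{z\in E_+:2^{k-1}\le|z|\le2^{k+1}\}$. Put
$$
\theta_k=2^{-k\mu}\min_c\sup_{\mathcal D_k}|w-cH_l|,
$$
and let $c_k$ attain the minimum. Then $\theta_k=O(2^{3k/4})$. Comparing the approximations on $\mathcal D_k\cap\mathcal D_{k+1}$ and using \eqref{eq:Hl}, we find $k_0$ such that
\begin{equation}\label{eq:ck}
|c_{k+1}-c_k|\le C(\theta_k+\theta_{k+1}),\qquad k\ge k_0 .
\end{equation}
It suffices to prove that $\theta_k=O(2^{-9k/4})$. Indeed, $c_k$ then converges at the same rate, and its limit is the required number.

Suppose that $2^{9m/4}\theta_m\to\infty$ along a sequence of indices $m$. The function $\omega(j)=\max\{2^{7j/8},2^{-9j/4}\}$ is submultiplicative. For each $m$ choose $k'\ge k_0$ that maximises $\theta_k/\omega(k-m)$; this is possible since $3/4<7/8$. Then
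$$
\theta_k\le\theta_{k'}\,\omega(k-k')\quad(k\ge k_0),\qquad 2^{9k'/4}\theta_{k'}\ge2^{9m/4}\theta_m\to\infty .
$$
In particular $R:=2^{k'}\to\infty$, and eventually $\theta_{k'}\ge R^{-9/4}$. Put
$$
w_m=\frac{w-c_{k'}H_l}{R^\mu\theta_{k'}} .
$$
Summing \eqref{eq:ck} gives $|c_k-c_{k'}|\le C\theta_{k'}\omega(k-k')$. Hence
$$
|w_m(z)|\le C\bigl((|z|/R)^{\mu+7/8}+(|z|/R)^{\mu-9/4}\bigr),\qquad |z|\ge2^{k_0}.
$$
Here $\mu+7/8<-3/2$. The other assumptions of Lemma~\ref{lem:compact} hold too, because $c_{k'}$ and $1/\theta_{k'}$ are at most polynomial in $R$, while $(I-Q)w$ and $(I-Q)H_l$ belong to $\cS$.

By Lemma~\ref{lem:liouville} the limit is a combination of the $\partial_x^jK_0$. The last bound excludes all degrees except $\mu$, so the limit is $c\,\partial_x^lK_0$. By \eqref{eq:Hl},
$$
\sup_{\mathcal D_{k'}}|w_m-cR^{-\mu}H_l|\to0
$$
along a subsequence. But this supremum is at least $1$ by the definition of $\theta_{k'}$, a contradiction.
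\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
Proposition~\ref{prop:llt} gives $\sup|Q^nf|=O(n^{-2})$. If $n\le|z|^{7/4}$, then \eqref{eq:max} shows that $|\widetilde Z_n|\ge|z|/2$ outside an event of negligible probability, so $Q^nf(z)$ is negligible in $|z|$. Hence $Gf=O(\br z^{-7/4})$ and $(I-Q)Gf=f$. Since $-7/4=\mu_0+3/4$, repeated use of Lemma~\ref{lem:improve} produces numbers $c_l$ with
$$
Gf-\sum_{l<J}c_lH_l=O(\br z^{\mu_J+3/4})\qquad\text{for all }J.
$$
The series $c=\sum c_l\eta^l$ has the required property.
\end{proof}

\subsection{The resolvent}
\begin{lemma}\label{lem:resolvent}
For $f\in\cS$ and every $M\ge2$ there is an admissible $U\sim\sum F_j$ with
$$
(I-e^{-a^2/2}Q)U-f\in a^M\cC_{-\infty}.
$$
Each $F_j$ is the same for all $M>j$. Moreover, $F_0=c_0K$ and $F_1=c_0T_1K$ for some number $c_0$.
\end{lemma}

\begin{proof}
Take $c$ from Proposition~\ref{prop:green} and put $U_f=U^c+Gf-U^c(0,\cdot)$. By \eqref{eq:Uc}, the function $(I-e^{-a^2/2}Q)U_f$ belongs to $\cC_{-\infty}$. At $a=0$ it has value $f$ and derivative zero. This settles the case $M=2$. If $U$ has error $a^M\mathcal R(a,\cdot)$, then $U-a^MU_{\mathcal R(0,\cdot)}$ has error in $a^{M+1}\cC_{-\infty}$. This step changes only the $F_j$ with $j\ge M$.
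\end{proof}

\subsection{From generating functions to coefficients}
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near zero. For large $n$ put $\varrho=n^{1/12}$ and
$$
\cI_n[U]=\frac1{2\pi}\int_\R\chi(\varrho\theta)\,e^{\lambda n}\,U(\sqrt{2\lambda})\,d\theta,\qquad\lambda=\frac1n+i\theta .
$$
For real $s$, for $M\ge0$ and for every $N$,
\begin{equation}\label{eq:In}
\cI_n[a^s]=\frac{2^{s/2}\,n^{-s/2-1}}{\Gamma(-s/2)}+O(n^{-N}),\qquad \cI_n[O(|a|^M)]=O(n^{-M/24}).
\end{equation}
The second relation is immediate. For the first, substitute $t=n\theta$ and integrate by parts repeatedly. This reduces it to Laplace's formula $\frac1{2\pi}\int e^{1+it}(1+it)^{-u}dt=1/\Gamma(u)$ with $u$ arbitrarily large. Note that even non-negative powers of $a$ give negligible contributions.

\begin{proposition}\label{prop:approx}
Let $f\in\cS$ be supported in one class. Put $u_n=Q^{n-4}f$, and let $E_n$ be the class that carries $u_n$. For every $N$ there is an admissible $U\sim\sum F_j$ such that
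$$
\bigl\|u_n-p\,\one_{E_n}\cI_n[U]\bigr\|=O(n^{-N}).
$$
Each $F_j$ is the same for all large $N$, and $F_0=c_0K$, $F_1=c_0T_1K$.
\end{proposition}

\begin{proof}
Set $u_k=0$ for $k<4$ and $\hat u=\sum_ke^{-\lambda k}u_k$. Let $U$ be $e^{-4\lambda}=e^{-2a^2}$ times the function from Lemma~\ref{lem:resolvent}. Since $Q$ is a contraction, $\|\hat u-U\|\le Cn|a|^M$ when $\Re\lambda=1/n$. Hence $\|\cI_n[\hat u-U]\|=O(n^{1-M/24})$.

Let $\tilde\chi(t)=\frac1{2\pi}\int\chi(\theta)e^{-it\theta}d\theta$. Restriction to $E_n$ keeps only the terms of $\hat u$ with $k\equiv n\pmod p$. Therefore
$$
p\,\one_{E_n}\cI_n[\hat u]=\sum_{j\in\Z}\pi_jy_j,\qquad \pi_j=\frac p\varrho\,\tilde\chi\Bigl(\frac{jp}\varrho\Bigr),\quad y_j=e^{-jp/n}u_{n+jp}.
$$
By the Poisson summation formula, $\sum_j\pi_j=1$ and $\sum_jj^i\pi_j=0$ for $i\ge1$. The $y_j$ are bounded, so the indices with $|j|p>n/2$ contribute a negligible amount.

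For the other indices, Proposition~\ref{prop:time} and the Leibniz rule bound the $M$th differences of $y_j$ by $Cn^{2-M/6}$. By Newton's interpolation formula, $y_j$ differs by $O((1+|j|)^Mn^{2-M/6})$ from a polynomial in $j$ with bounded coefficients and constant term $u_n$. Consequently
$$
\Bigl\|\sum_j\pi_jy_j-u_n\Bigr\|=O(\varrho^Mn^{2-M/6})=O(n^{2-M/12}).
$$
It remains to take $M$ large.
\end{proof}

\section{Asymptotic expansions for $\tau$}\label{sec:tau}
\subsection{Proof of the expansion \eqref{eq:main}}
We have to sum an admissible function over the state space. Let $\ell$ be one of the following functionals:
\begin{itemize}
\item[(a)] the integral over the part of one class that lies in $\{x>0\}$;
\item[(b)] in case (L), the sum over the points $(x,v_0)$, where $v_0$ is fixed and $x>0$ runs through an arithmetic progression.
\end{itemize}
Let $\phi$ be smooth on $\{x>0\}$, with bounded derivatives and with support in a fixed annulus. The Euler--Maclaurin and Taylor formulas give, for every $I$ and $R\ge1$,
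\begin{equation}\label{eq:EM}
\ell(\phi\circ\delta_{1/R})=\sum_{i<I}R^{4-i}\ell_i(\phi)+O(R^{4-I}).
\end{equation}
The linear functionals $\ell_i$ and the remainder are controlled by finitely many derivatives of $\phi$. In case (a),
$$
\ell_0(\phi)=\frac1p\iint\phi\,dx\,dv,\qquad \ell_1=\ell_2=0 .
$$
In case (b), with $h'$ the step of the progression, $\ell_0=0$ and
\begin{equation}\label{eq:line}
\ell_{i+1}(\phi)=\frac{v_0^i}{h'\,i!}\int_0^\infty\partial_v^i\phi(x,0)\,dx .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $U\sim\sum F_k$ be admissible. As $a\to0$ in $\Sigma$,
$$
\ell(U(a,\cdot))\simeq\sum_{j\ge0}\alpha_ja^{j-3/2}+\sum_{m\ge0}\beta_ma^m,\qquad \beta_1=0 .
$$
Here $\alpha_ja^{j-3/2}=\sum_{i+k=j}\ell_i(F_k(a,\cdot))$, where integrals that diverge at the origin are understood as Hadamard finite parts.
\end{lemma}

\begin{proof}
Take $\chi_0\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and let $\phi_0(z)=\partial_R\chi_0(\delta_{1/R}z)|_{R=1}$. This function is supported in an annulus, and
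$$
1-\chi_0=\int_1^\infty\phi_0\circ\delta_{1/R}\,\frac{dR}R .
$$
The difference $U-(1-\chi_0)\sum_{k<J}F_k$ lies in $\cC_{-5/2-J}$. For large $J$, its image under $\ell$ has as many bounded derivatives in $a$ as we wish, and the first derivative vanishes at $0$. So it suffices to treat $(1-\chi_0)F$, where $F=F_k\in\cK_\mu$ and $\mu=-5/2-k$.

By homogeneity and \eqref{eq:EM},
$$
\ell((1-\chi_0)F(a,\cdot))=\sum_{i<I}\int_1^\infty R^{\mu+4-i}\varphi_i(aR)\frac{dR}R+\mathcal R(a),\qquad \varphi_i(t)=\ell_i(\phi_0F(t,\cdot)).
$$
For large $I$ the remainder $\mathcal R$ is again as smooth as we wish, and $\mathcal R'(0)=0$. Each $\varphi_i$ is holomorphic in $\Sigma$, smooth up to the boundary and rapidly decreasing, and $\varphi_i'(0)=0$.

The number $s=\mu+4-i$ is not an integer. Integrating the Taylor expansion of $\varphi_i$, we find that the $i$th integral equals
$$
a^{-s}\int_a^\infty t^{s-1}\varphi_i(t)\,dt\simeq a^{-s}\,{\rm f.p.}\!\int_0^\infty t^{s-1}\varphi_i(t)\,dt-\sum_{m\ge0}\frac{\varphi_i^{(m)}(0)}{m!\,(s+m)}\,a^m .
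$$
By homogeneity, the first term on the right is the finite part of $\ell_i(F(a,\cdot))$. Since $-s=i+k-3/2$, the lemma follows.
\end{proof}

Fix the residue of $n$ modulo $q$, so that $E_n$ is fixed. We apply the functional (a) to Proposition~\ref{prop:approx}, and use Lemma~\ref{lem:sum} and \eqref{eq:In}. The term $a^{j-3/2}$ produces $n^{-1/4-j/2}$. The term $a^m$ is negligible for even $m$, and it produces $n^{-5/2-j}$ for $m=2j+3$. Thus $\int Q^{n-4}f$ has an expansion in these powers for every $f\in\cS$ supported in one class. By \eqref{eq:bn}, this proves \eqref{eq:main} for fixed $z$.

To obtain uniformity, note that the functionals $f\mapsto\int Q^{n-4}f$ are continuous on the Fr\'echet space of such $f$. By induction and the Banach--Steinhaus theorem, the coefficients of the expansion are continuous linear functionals, since each is a pointwise limit of such functionals. The remainders multiplied by $n^N$ are pointwise bounded, and hence equicontinuous. So they are bounded by $C\sup_w\br w^k|f(w)|$ for some $k$. There are finitely many classes, and \eqref{eq:b4} completes the proof of \eqref{eq:main}.

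\subsection{Calculation of the first correction}
By Lemma~\ref{lem:sum}, the first two half-integer terms of $p\,\ell(U)$ are $c_0\iint K$ and $c_0\iint T_1K$. Both integrals converge absolutely. Put $I_k=\iint v^kK\,dx\,dv$ for $k=0,1$. A derivative in $v$ integrates to zero, so
$$
\iint T_1K=-\frac{\kappa_3}{12}\,a^2I_1 .
$$

By homogeneity $I_k$ is a multiple of $a^{-3/2-k}$. As $\partial_aK=-aD$, this gives
$$
\frac{a^2}2\iint v^kD=\frac{3+2k}4\,I_k .
$$
Differentiating $LK=\frac{a^2}2K$ in $a$ we obtain $LD=\frac{a^2}2D-K$. We multiply this by $v^k$ and integrate over the half-plane. On the left only the boundary term of $v\partial_x$ remains, and Lemma~\ref{lem:K} yields
$$
\frac{1-2k}4\,I_k=\int_0^\infty v^{k+1}\frac{e^{-2av}}{2\sqrt{\pi v}}\,dv=\frac{\Gamma(k+3/2)}{2\sqrt\pi\,(2a)^{k+3/2}} .
$$
Thus $I_0=(2a)^{-3/2}$ and $I_1=-\frac3{4a}I_0$. The two terms add up to
$$
c_0\,2^{-3/2}\Bigl(a^{-3/2}+\frac{\kappa_3}{16}\,a^{-1/2}\Bigr).
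$$
By \eqref{eq:In},
$$
V_1=\frac{\sqrt2\,\Gamma(3/4)}{16\,\Gamma(1/4)}\,\kappa_3V_0,
$$
and $V_0=V$ by \eqref{eq:DW}. This proves \eqref{eq:first} and completes the proof of Theorem~\ref{thm:tau}.

\section{Expansions for local probabilities}\label{sec:local}
\subsection{Proof of Theorem~\ref{thm:local}}
We use Proposition~\ref{prop:approx} with $f=\check b_4(z,\cdot)$ and $N$ large.

(i) Let $|w|\ge\varepsilon\sqrt n$. By \eqref{eq:C}, an element of $\cC_{-5/2-J}$ contributes $O(|w|^{-9/2-J})$ to $\cI_n[U](w)$. In $\cI_n[F_j](w)$ the cutoff $\chi$ can be removed at negligible cost, because $|a||w|\ge cn^{11/24}$ wherever $\chi(\varrho\theta)\ne1$. By homogeneity, the integral without the cutoff equals
$$
\frac{n^{-9/4-j/2}}{2\pi}\int_\R e^{1+it}F_j\bigl(\sqrt{2+2it},\,\delta_{1/\sqrt n}w\bigr)\,dt .
$$
After the reflection $v\mapsto-v$ this is the required expansion.

(ii) For fixed $w$, the function $U(a,w)$ is smooth in $a$ and has no linear term. The claim follows from \eqref{eq:In}.

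(iii) We apply Lemma~\ref{lem:sum} to the functional (b) with $v_0=-y$. Here $\alpha_0=0$. The expansion and the statements about dependence on $\Pi$ and $y$ follow from \eqref{eq:In} and \eqref{eq:line}.

To compute $B_1$, note that on the line $v=0$ we have $T_1K=-\frac{\kappa_3}6\partial_vK$ and, by \eqref{eq:kB},
$$
K=-r^{-5/2}\Ai'(ar),\qquad \partial_vK=-r^{-7/2}\bigl(\Ai(ar)-ar\Ai'(ar)\bigr).
$$
Since $dx=r^2dr/2$, an integration by parts gives ${\rm f.p.}\int\partial_vK\,dx=a\int K\,dx$. Therefore $\alpha_2=-(y+\kappa_3/6)\alpha_1$. The formula for $B_1$ now follows from \eqref{eq:In} and $\Gamma(-1/4)=-4\Gamma(3/4)$.

\subsection{Proof of Corollary~\ref{cor:graphic}}
Let $h=\sqrt2$, and let $X$ take the values $-h,0,h$ with probabilities $\frac14,\frac12,\frac14$. In our notation, Lemma 2.2 of \cite{BDGJS} gives
$$
\mathcal G_n=4^{n-1}\,\pr_{(h,0)}\bigl(S_{n-1}\in\{0,-h\},\ A_{n-1}\in h+2h\Z,\ \tau>n-1\bigr).
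$$
We apply Theorem~\ref{thm:local}(iii) with $y=0$ and $y=-\sqrt2$, add the results, and expand the powers of $n-1$ in powers of $n$. Since $\e X^3=0$, the first correction is the stated one.

\section{Polyharmonicity of the coefficients}\label{sec:poly}
We prove Theorem~\ref{thm:poly}. By the Markov property, $P^q$ maps the function $z\mapsto\pr_z(\tau>n)$ to $z\mapsto\pr_z(\tau>n+q)$. It also preserves polynomial growth, so we may apply it to \eqref{eq:main} term by term. The exponents $1/4+j/2$ and $5/2+j$ are all distinct. Expanding the powers of $n+q$ and comparing coefficients, we get
\begin{align*}
(P^q-I)V_j&=\sum_{1\le k\le j/2}\binom{k-1/4-j/2}{k}q^k\,V_{j-2k},\\
(P^q-I)W_j&=\sum_{1\le k\le j}\binom{k-5/2-j}{k}q^k\,W_{j-k}.
\end{align*}
Both equations of the theorem follow by induction.

The coefficient with $k=1$ never vanishes. Hence $(P^q-I)^{\lfloor j/2\rfloor}V_j$ is a non-zero multiple of $V_0$ for even $j$, and of $V_1$ for odd $j$. Together with \eqref{eq:first}, this gives the statement on the exact order.

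\section{Proofs of Propositions~\ref{prop:llt} and~\ref{prop:time}}\label{sec:proofs}
\begin{proof}[Proof of Proposition~\ref{prop:llt}]
Let $\varphi$ be the characteristic function of $X$. The vector $Z_m-(x+mv,v)$ has characteristic function
$$
\Phi_m(\xi,\theta)=\prod_{j=1}^m\varphi(\theta+j\xi).
$$
In case (D) we invert it over $\R^2$ and put $[t]=\min\{|t|,1\}$. In case (L) we invert it over $[-\frac\pi{dh},\frac\pi{dh}]^2$ and let $[t]$ be the distance from $t$ to $\frac{2\pi}{dh}\Z$. In both cases $[\cdot]$ is subadditive and $|\varphi(t)|\le e^{-c[t]^2}$.

Put $s=\sum_{j\le m}[\theta+j\xi]^2$, and let $k\le m/2$. Summing the inequality
$$
[k\xi]^2\le2[\theta+j\xi]^2+2[\theta+(j+k)\xi]^2
$$
over $j\le m/2$ gives $m[k\xi]^2\le Cs$. Summing $[\theta]^2\le2[\theta+j\xi]^2+2[j\xi]^2$ then gives $m[\theta]^2\le Cs$. On the domain of integration, $\max_{k\le m/2}[k\xi]\ge c\min\{1,m|\xi|\}$. Hence
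$$
|\Phi_m(\xi,\theta)|\le\exp\bigl(-cm\min\{1,\theta^2+m^2\xi^2\}\bigr).
$$

In case (D) we apply this bound to $\Phi_{m-4}$. The product of the last four factors has integral at most $\|\varphi\|_2^4<\infty$, by the Cauchy--Schwarz inequality. Thus, in both cases, the integral of $|\Phi_m|$ outside
$$
\mathcal M=\{|\xi|\le m^{-4/3},\ |\theta|\le m^{-1/3}\}
$$
is negligible. On $\mathcal M$ we rescale and use dominated convergence, which proves the local limit theorem for $Z_m$. The vector $\widetilde Z_m-(x+mv,v)$ is the image of $Z_m-(x+mv,v)$ under the shear $(x',v')\mapsto(x'-v',v')$. After rescaling this shear tends to the identity, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
All starting points below lie in the reflected cycle. We first show that, uniformly in $|v|\le m$,
\begin{equation}\label{eq:TV}
\Bigl\|\sum_{j=0}^M(-1)^j\binom Mj\pr_z(Z_{m+jp}\in\cdot)\Bigr\|_{TV}=O(m^{3-M/3}).
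\end{equation}
The characteristic function of $Z_{m+k}-(x+mv,v)$ is $\Phi_my_k$, where $y_0=1$ and
$$
y_{k+1}-y_k=\varepsilon_ky_k,\qquad \varepsilon_k=e^{iv\xi}\varphi(\theta+(m+k+1)\xi)-1 .
$$
On $\mathcal M$ and for bounded $k$, the $i$th difference of $\varepsilon_k$ is $O(m^{-(i+1)/3})$ for every $i\ge0$. By induction and the Leibniz rule, the $M$th difference of $y_k$ is $O(m^{-M/3})$. The same then holds for differences with step $p$.

All the vectors $Z_{m+jp}$ lie in one class. Fourier inversion therefore bounds the density of the signed measure in \eqref{eq:TV} by $O(m^{-M/3})$. By \eqref{eq:max}, this measure is carried by a box of volume $O(m^3)$, up to negligible mass. This proves \eqref{eq:TV}.

Now put $m=\lfloor\sqrt n\rfloor$, and let $\psi=(I-P^p)^M\phi$ with $|\phi|\le1$. Call a point \emph{good} if $x\ge m^{9/4}$ and $|v|\le m$. For good $z$, the probability $\pr_z(\tau\le m+Mp)$ is negligible by \eqref{eq:max}. Integrating $P^{k-m}\phi$ against the measure in \eqref{eq:TV}, we obtain
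\begin{equation}\label{eq:good}
|P^k\psi(z)|\le Cm^{3-M/3}\qquad\text{for good $z$ and all }k\ge m .
\end{equation}

For other starting points we wait until the chain is far from the boundary, as in \cite{DW}. Let $x>0$ and $|v|\le m/2$, and let $\nu$ be the first $k\ge0$ with $A_k\notin(0,m^{9/4})$. By the central limit theorem, from any state the first coordinate is outside this interval after $\lceil m^{3/2}\rceil$ steps with probability at least $c>0$. So $\pr_z(\nu>m^{7/4})$ is negligible. By \eqref{eq:max}, so is the probability that $|S_k|>m$ for some $k\le m^{7/4}$.

Outside these two events, at time $\nu$ the chain is either killed or at a good point. The strong Markov property and \eqref{eq:good} give $|P^n\psi(z)|\le Cn^{2-M/6}$. The integral of $|f|$ over $\{|v|>m/2\}$ is negligible. By \eqref{eq:dual},
$$
\|(I-Q^p)^MQ^nf\|_1=O(n^{2-M/6}).
$$
The bound for the supremum follows from $\sup|Q^2g|\le C\|g\|_1$.
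\end{proof}

\end{document}
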